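# A short wave-packet proof of the reduced Weyl law for finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramacher proved a Weyl law with remainder for each isotypic component of an elliptic pseudodifferential operator on a bounded domain with rough boundary and a finite symmetry group. We give a short, self-contained proof, which also reaches the endpoint exponent excluded in his theorem. The proof applies the exact spectral projection to compactly supported wave packets. It needs no parametrix, approximate spectral projection, Tauberian theorem or previously known Weyl law.

## 1. Introduction

### The theorem

Let $G\subset \mathrm O(n)$ be a finite group, acting on functions by $T(k)u(x)=u(k^{-1}x)$. Let $X\subset\mathbb R^n$ be a nonempty, bounded, $G$-invariant open set. Write $(\partial X)_\rho=\{x:\operatorname{dist}(x,\partial X)<\rho\}$ and assume that

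$$|(\partial X)_\rho|\le C\rho\qquad\text{for all sufficiently small }\rho>0. \tag{1}$$

Let $A_0$ be a symmetric classical pseudodifferential operator on $\mathbb R^n$, of real order $2m>0$ and with principal symbol $a_{2m}$. Assume that $A_0$ commutes with every $T(k)$. By a change of variables, this holds if its Weyl symbol is $G$-invariant. Assume also that, for some $c>0$,

$$\langle A_0u,u\rangle\ge c\|u\|_{H^m}^2=c\int(1+|\xi|)^{2m}|\hat u(\xi)|^2\,d\xi,\qquad u\in C_c^\infty(X). \tag{2}$$

Let $A$ be the Friedrichs extension in $L^2(X)$ of the operator $u\mapsto (A_0u)|_X$ on $C_c^\infty(X)$. For an irreducible character $\chi$ of degree $d_\chi$, let $N_\chi(\lambda)$ be the number of eigenvalues $\le\lambda$, with multiplicity, of $A$ on the $\chi$-isotypic component of $L^2(X)$.

**Theorem.** *The spectrum of $A$ is discrete, and as $\lambda\to\infty$,*

$$N_\chi(\lambda)=\frac{d_\chi^2}{|G|}\,\gamma\,\lambda^{n/2m}+O\big(\lambda^{(n-1/2)/2m}\big),$$

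*where*

$$\gamma=\frac1{n(2\pi)^n}\int_X\int_{S^{n-1}}a_{2m}(x,\omega)^{-n/2m}\,d\omega\,dx .$$

*In particular, the multiplicity $N_\chi(\lambda)/d_\chi$ of $\chi$ up to energy $\lambda$ is asymptotic to $\frac{d_\chi}{|G|}\gamma\lambda^{n/2m}$.*

### Previous work

Ramacher [R, Theorem 1] proved this with remainder $O(\lambda^{(n-\varepsilon)/2m})$ for every $\varepsilon\in(0,\frac12)$. His result extends Levendorskii's theorem for the trivial group [L, Theorem 13.1]. The proof follows the method of Tulovskii–Shubin, Feigin and Levendorskii. It constructs four families of approximate spectral projections in Hörmander's Weyl calculus, compares them variationally with $A$, and evaluates their twisted traces. I know of no other proof in this generality.

Cassanas and Ramacher [CR] build on [R] to treat compact groups, with $\frac14$ in place of $\varepsilon$. On closed manifolds the leading term is due to Donnelly [D] and Brüning–Heintze [BH]. Without symmetry, sharper remainders are known for narrower classes of operators. See Bronstein and Ivrii [BI, I1] for differential operators, and Ivrii [I2] for fractional Laplacians on smooth domains.

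Short proofs of Weyl laws use wave packets, also called coherent states, an idea going back to Berezin [B]. Evans–Lewis–Siedentop–Solovej [ELSS] and Frank [F] treat Schrödinger operators in this way, and Geisinger [G] treats Fourier multipliers on domains. These are leading-order results, deduced from asymptotics for sums of eigenvalues. The usual passage from sums to the counting function, by differencing, loses half of the exponent in a relative error bound.

### What is new

The main contribution is the proof. It also gives the endpoint $\varepsilon=\frac12$, which [R] does not cover. There are three ideas.

1. A packet supported in $X$ is an approximate eigenfunction. The spectral theorem therefore describes how the spectral projection at $\lambda$ acts on it.
2. The interior packets of energy at most $2\lambda$ already exhaust Berezin's upper bound for $\operatorname{tr}(2\lambda-A)_+$, up to the allowed error. By positivity, all remaining packets contribute only an error term. This handles the boundary and the high frequencies together, with no differencing.
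3. Most packets have support disjoint from their nontrivial $G$-translates. The $\chi$-component of such a packet has squared norm exactly $d_\chi^2/|G|$.

The Lemma in Section 2 is a version of standard wave-packet estimates (compare Córdoba–Fefferman [CF]). Step 1 of Section 3 adapts the argument of Berezin [B] and Li–Yau [LY]. Both are proved in full below. We take for granted only the symbol description (3) of a classical operator, elementary Fourier analysis and spectral theory, Rellich's theorem, and the character formula for isotypic projections.

## 2. Two estimates for wave packets

### Notation

Put

$$s=2m,\qquad R=\lambda^{1/(2s)}\ge1 .$$

The main term then has size $R^{2n}$, and the required error is $O(R^{2n-1})$. Constants $C$ do not depend on $\lambda$. The Fourier transform is unitary, inner products are linear in the first argument, and functions on $X$ are extended by zero.

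Choose a real $\psi\in C_c^\infty(\mathbb R^n)$ equal to $1$ near $\overline X$. Set $P=\psi A_0\psi$ and $a=\psi^2a_{2m}$. Then $P$ is symmetric, and $Au=(Pu)|_X$ for $u\in C_c^\infty(X)$. Being classical with compactly supported kernel, $P$ has the form [S, §3]

$$Pu(x)=(2\pi)^{-n/2}\int e^{ix\cdot\xi}p(x,\xi)\hat u(\xi)\,d\xi .$$

Here $p$ and $a$ vanish for $x\notin\operatorname{supp}\psi$, the function $a$ is homogeneous of degree $s$ in $\xi$, and

$$\begin{gathered}
|\partial_x^\alpha\partial_\xi^\beta p|\le C_{\alpha\beta}(1+|\xi|)^{s-|\beta|},\qquad |\partial_x^\alpha a|\le C_\alpha|\xi|^s,\\
|\partial_x^\alpha(p-a)|\le C_\alpha|\xi|^{s-1}\quad\text{for }|\xi|\ge1 .
\end{gathered}\tag{3}$$

### The packets

Fix a real, even, smooth function $g$ with compact support in the open unit ball and $\|g\|=1$. Then $\hat g$ is a real Schwartz function. For $z=(y,\eta)\in\mathbb R^{2n}$ define

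$$\varphi_z(x)=R^{n/2}g\big(R(x-y)\big)e^{i\eta\cdot(x-y)},\qquad\text{so that}\qquad
\hat\varphi_z(\xi)=R^{-n/2}\,\hat g\Big(\frac{\xi-\eta}R\Big)e^{-iy\cdot\xi}.$$

This is a unit vector supported in the open ball $B(y,1/R)$. On $\mathbb R^{2n}$ we use the measure $dz=(2\pi)^{-n}dy\,d\eta$, also denoted by $\operatorname{vol}$. Plancherel's theorem in $\eta$, followed by integration in $y$, gives

$$\int|\langle u,\varphi_z\rangle|^2dz=\|u\|^2,\qquad\text{and hence}\qquad \operatorname{tr}S=\int\langle S\varphi_z,\varphi_z\rangle\,dz \tag{4}$$

for every self-adjoint operator $S$ of finite rank.

### The error weight

A packet has width $1/R$ in position and $R$ in frequency. We measure the variation of the symbol across it by

$$w(\xi)=R^{-1}(R+|\xi|)^s+R\,(R+|\xi|)^{s-1}.$$

Directly from this definition, $w(\xi)\le(1+|\theta|)^{s+1}w(\xi+\theta)$. Also, for each fixed $K>0$,

$$w(\xi)\le C_KR^{-1}|\xi|^s\quad\text{if }|\xi|\ge KR^2,\qquad\qquad \int_{|\xi|\le KR^2}w(\xi)\,d\xi\le C_K\lambda R^{2n-1}. \tag{5}$$

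The integral bound uses $n+s-1>0$.

We claim that, for $\xi=\eta+Rv$,

$$|\partial_x^\alpha(p(x,\xi)-a(x,\eta))|\le C_\alpha(1+|v|)^{s+1}\min\{w(\xi),w(\eta)\}.$$

Suppose first that $|\eta|\ge2R(1+|v|)$. For $\zeta$ on the segment $[\eta,\xi]$, both $1+|\zeta|$ and $R+|\zeta|$ lie between $|\eta|/2$ and $2|\eta|$. By (3) and the mean value theorem, the left side is at most $C(1+R|v|)|\eta|^{s-1}$, which suffices. Otherwise, $R+|\zeta|\le3R(1+|v|)$ for $\zeta=\xi,\eta$. The left side is then at most $CR^s(1+|v|)^s$, while $w(\zeta)\ge R^s/(3(1+|v|))$. This proves the claim.

Let $\tilde p(\theta,\xi)=(2\pi)^{-n}\int e^{-ix\cdot\theta}p(x,\xi)\,dx$, and define $\tilde a$ in the same way. Integration by parts in $x$ gives, for every $L$ and for $\xi=\eta+Rv$,

$$\begin{aligned}
|\tilde p(\theta,\xi)|&\le C_L(1+|\theta|)^{-L}\,R\,w(\xi),\\
|\tilde p(\theta,\xi)-\tilde a(\theta,\eta)|&\le C_L(1+|\theta|)^{-L}(1+|v|)^{s+1}\min\{w(\xi),w(\eta)\}.
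\end{aligned}\tag{6}$$

**Lemma.** *For all $z=(y,\eta)$ and all $u\in C_c^\infty(\mathbb R^n)$,*

$$\|(P-a(z))\varphi_z\|\le Cw(\eta), \tag{7}$$

$$\Big|\int a(z)|\langle u,\varphi_z\rangle|^2dz-\langle Pu,u\rangle\Big|\le C\int w|\hat u|^2d\xi . \tag{8}$$

*Proof.* Fourier inversion in $x$ gives $P=\int e^{i\theta\cdot x}\,\tilde p(\theta,D)\,d\theta$, where $\tilde p(\theta,D)$ is a Fourier multiplier. By Minkowski's inequality, Plancherel's theorem and (6),

$$\|(P-a(\cdot,\eta))\varphi_z\|\le\int\Big(\int|\tilde p(\theta,\eta+Rv)-\tilde a(\theta,\eta)|^2\,\hat g(v)^2\,dv\Big)^{1/2}d\theta\le Cw(\eta).$$

On the support of $\varphi_z$ we have $|a(x,\eta)-a(y,\eta)|\le CR^{-1}|\eta|^s\le Cw(\eta)$. This proves (7).

For (8), we have

$$\langle Pu,u\rangle=\iint\tilde p(\theta,\xi)\,\hat u(\xi)\overline{\hat u(\xi+\theta)}\,d\xi\,d\theta,$$

$$|\langle u,\varphi_z\rangle|^2=R^{-n}\iint e^{-iy\cdot\theta}\,\hat g\Big(\frac{\xi-\eta}R\Big)\hat g\Big(\frac{\xi+\theta-\eta}R\Big)\,\hat u(\xi)\overline{\hat u(\xi+\theta)}\,d\xi\,d\theta .$$

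Integrate the second identity against $a(z)\,dz$ and substitute $\eta=\xi-Rv$. All the integrals converge absolutely. Since $\int\hat g^2=1$, the difference in (8) equals $\iint b(\theta,\xi)\hat u(\xi)\overline{\hat u(\xi+\theta)}\,d\xi\,d\theta$, where

$$\begin{aligned}
b(\theta,\xi)={}&\int\big[\tilde a(\theta,\xi-Rv)-\tilde p(\theta,\xi)\big]\,\hat g(v+\theta/R)\,\hat g(v)\,dv\\
&+\tilde p(\theta,\xi)\int\big[\hat g(v+\theta/R)-\hat g(v)\big]\,\hat g(v)\,dv .
\end{aligned}$$

The last integral is $O(|\theta|/R)$, so (6) gives $|b(\theta,\xi)|\le C_L(1+|\theta|)^{1-L}w(\xi)$. Taking $L$ large, we obtain

$$|b(\theta,\xi)|\le C(1+|\theta|)^{-n-1}\,w(\xi)^{1/2}\,w(\xi+\theta)^{1/2}.$$

The Cauchy–Schwarz inequality in $\xi$, followed by integration in $\theta$, proves (8). ∎

### Ellipticity and discreteness

Take $z=(y,R^2\omega)$ with $|\omega|=1$. By (5) and (7), $\lambda^{-1}\langle P\varphi_z,\varphi_z\rangle\to a(y,\omega)$ as $\lambda\to\infty$. Hence $a$ is real. If $y\in X$ and $\lambda$ is large, (2) gives

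$$\lambda^{-1}\langle P\varphi_z,\varphi_z\rangle\ge c\int|\omega+v/R|^s\,\hat g(v)^2\,dv\longrightarrow c .$$

By continuity and homogeneity,

$$C^{-1}|\eta|^s\le a(y,\eta)\le C|\eta|^s\qquad\text{for }y\text{ in a fixed neighbourhood of }\overline X. \tag{9}$$

Polar coordinates now give

$$\operatorname{vol}\{z:\ y\in X,\ a(z)\le\tau\}=\gamma\,\tau^{n/s},\qquad\tau>0. \tag{10}$$

The form domain of $A$ is the completion of $C_c^\infty(X)$ in the norm $\langle A_0u,u\rangle^{1/2}$. By (2) it embeds continuously in $\{u\in H^m(\mathbb R^n):\operatorname{supp}u\subset\overline X\}$. This space embeds compactly in $L^2$ by Rellich's theorem. Thus $A$ is positive and has discrete spectrum.

## 3. The spectral projection acting on packets

Let $E=\mathbf 1_{(-\infty,\lambda]}(A)$, extended by zero to an orthogonal projection on $L^2(\mathbb R^n)$. Put

$$W=\{z:\ y\in X,\ a(z)\le\lambda\},\qquad \delta(z)=\|(E-\mathbf 1_W(z))\varphi_z\|\le1 .$$

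The next statement says that, on average, $E$ keeps the packets centred in $W$ and annihilates the others. It does not involve $G$.

**Proposition.** *For large $\lambda$,*

$$\int_{\mathbb R^{2n}}\delta(z)^2\,dz\le CR^{2n-1}.$$

*Proof.* Define

$$X^-=X\setminus(\partial X)_{1/R},\qquad X^+=X\cup(\partial X)_{1/R},\qquad \Omega^\pm=\{z:\ y\in X^\pm,\ a(z)\le2\lambda\}.$$

Take $\lambda$ so large that (9) holds on $X^+$. Then $|\eta|\le CR^2$ on $\Omega^+$, so (1) and (5) give

$$\operatorname{vol}(\Omega^+\setminus\Omega^-)\le CR^{2n-1},\qquad \int_{\Omega^-}w(\eta)\,dz\le C\lambda R^{2n-1}. \tag{11}$$

If $y\notin X^+$, then $\varphi_z$ vanishes on $X$. If $y\in X^-$, then $\varphi_z\in C_c^\infty(X)$, and restricting (7) to $X$ gives

$$\|(A-a(z))\varphi_z\|\le Cw(\eta). \tag{12}$$

**Step 1: a Berezin bound at level $2\lambda$.** Let $F=(2\lambda-A)_+$, extended by zero to $L^2(\mathbb R^n)$. We show that

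$$\operatorname{tr}F\le\int_{\Omega^-}(2\lambda-a)\,dz+C\lambda R^{2n-1}. \tag{13}$$

Let $\lambda_1,\dots,\lambda_M$ be the eigenvalues of $A$ not exceeding $2\lambda$, with orthonormal eigenfunctions $u_j$. Bessel's inequality in $L^2(X)$ and (2) give, respectively,

$$\sum_j|\hat u_j(\xi)|^2\le(2\pi)^{-n}|X|,\qquad \int|\xi|^s|\hat u_j|^2d\xi\le\frac{2\lambda}c .$$

Let $K=(4/c)^{1/s}$. By the second bound, each $|\hat u_j|^2$ has mass at least $\frac12$ in the ball $|\xi|\le KR^2$. The first bound then gives $M\le CR^{2n}$. Splitting the integrals at $|\xi|=KR^2$ and using (5), we get

$$\sum_j\int w|\hat u_j|^2d\xi\le C\lambda R^{2n-1}+CR^{-1}M\lambda\le C\lambda R^{2n-1}.$$

Next, approximate $u_j$ in the form norm, and hence in $H^m$, by functions $u\in C_c^\infty(X)$. For such $u$ the integrand $a(z)|\langle u,\varphi_z\rangle|^2$ is nonnegative, since it vanishes unless $y\in X^+$. So (8) and Fatou's lemma give

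$$\int a(z)|\langle u_j,\varphi_z\rangle|^2dz\le\lambda_j+C\int w|\hat u_j|^2d\xi .$$

Summing over $j$ and using (4),

$$\operatorname{tr}F=\sum_j(2\lambda-\lambda_j)\le\int(2\lambda-a(z))\sum_j|\langle u_j,\varphi_z\rangle|^2\,dz+C\lambda R^{2n-1}.$$

The sum under the integral lies in $[0,1]$ and vanishes unless $y\in X^+$. The integral is therefore at most $\int_{\Omega^+}(2\lambda-a)\,dz$, and (11) gives (13).

**Step 2: packets outside $\Omega^-$.** For $z\in\Omega^-$, the spectral theorem and (12) give

$$\langle F\varphi_z,\varphi_z\rangle\ge\langle(2\lambda-A)\varphi_z,\varphi_z\rangle\ge2\lambda-a(z)-Cw(\eta).$$

Moreover $F\ge\lambda E$. Hence, by (4), (11) and (13),

$$\lambda\int_{\mathbb R^{2n}\setminus\Omega^-}\|E\varphi_z\|^2dz\le\operatorname{tr}F-\int_{\Omega^-}\langle F\varphi_z,\varphi_z\rangle\,dz\le C\lambda R^{2n-1}.$$

Now $\delta(z)^2\le\|E\varphi_z\|^2+\mathbf 1_W(z)$, and $W\setminus\Omega^-\subset\Omega^+\setminus\Omega^-$. By (11), the integral of $\delta^2$ over $\mathbb R^{2n}\setminus\Omega^-$ is $O(R^{2n-1})$.

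**Step 3: packets in $\Omega^-$.** Let $z\in\Omega^-$. If $a(z)\le\lambda$, then $\delta(z)$ is the norm of the spectral component of $\varphi_z$ in $(\lambda,\infty)$. If $a(z)>\lambda$, it is the norm of the component in $(-\infty,\lambda]$. In both cases the interval is at distance $|a(z)-\lambda|$ from $a(z)$. Thus (12) gives

$$|a(z)-\lambda|\,\delta(z)\le\|(A-a(z))\varphi_z\|\le Cw(\eta).$$

Where $a\le\lambda/2$, we get $\delta^2\le\delta\le Cw(\eta)/\lambda$. This part of $\Omega^-$ contributes $O(R^{2n-1})$ by (11).

Where $\lambda/2<a\le2\lambda$, we have $w(\eta)\le C\lambda/R$ by (9) and (5). Put $t=a(z)/\lambda$. By (10), this part contributes at most

$$CR^{2n}\int_{1/2}^2\min\Big\{1,\frac1{R^2(t-1)^2}\Big\}\,dt\le4CR^{2n-1}.$$

This proves the Proposition. ∎

## 4. Proof of the Theorem

Discreteness was proved in Section 2. The orthogonal projection of $L^2(\mathbb R^n)$ onto its $\chi$-isotypic component is

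$$\Pi=\frac{d_\chi}{|G|}\sum_{k\in G}\overline{\chi(k)}\,T(k).$$

Each $T(k)$ preserves $C_c^\infty(X)$ and the form $\langle A_0u,u\rangle$, so it commutes with $A$. Hence $\Pi$ commutes with $E$, and (4) gives

$$N_\chi(\lambda)=\operatorname{tr}(\Pi E)=\int\|\Pi E\varphi_z\|^2dz .$$

Since $\|\Pi\varphi_z\|^2=\|\Pi E\varphi_z\|^2+\|\Pi(1-E)\varphi_z\|^2$, we have

$$\Big|\,\|\Pi E\varphi_z\|^2-\mathbf 1_W(z)\|\Pi\varphi_z\|^2\Big|=\|\Pi(E-\mathbf 1_W(z))\varphi_z\|^2\le\delta(z)^2 .$$

The Proposition therefore yields

$$N_\chi(\lambda)=\int_W\|\Pi\varphi_z\|^2dz+O(R^{2n-1}). \tag{14}$$

The function $T(k)\varphi_z$ is supported in $B(ky,1/R)$. If $|ky-y|\ge2/R$ for all $k\ne I$, only the identity contributes to $\langle\Pi\varphi_z,\varphi_z\rangle$, and so

$$\|\Pi\varphi_z\|^2=\langle\Pi\varphi_z,\varphi_z\rangle=\frac{d_\chi^2}{|G|}.$$

For each $k\neq I$, the matrix $k-I$ has a nonzero row. The condition $|ky-y|<2/R$ thus confines $y$ to a slab of width $O(1/R)$. Since $G$ is finite, $X$ is bounded and $|\eta|\le CR^2$ on $W$, the exceptional points of $W$ have volume $O(R^{2n-1})$. At those points we use $0\le\|\Pi\varphi_z\|^2\le1$. Now (14) and (10) give

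$$N_\chi(\lambda)=\frac{d_\chi^2}{|G|}\operatorname{vol}W+O(R^{2n-1})=\frac{d_\chi^2}{|G|}\,\gamma\,\lambda^{n/2m}+O\big(\lambda^{(n-1/2)/2m}\big).\qquad∎$$

**Remark.** Hypothesis (1) was used only for the first bound in (11). For an arbitrary bounded $G$-invariant open set, the same proof gives the remainder

$$O\Big(\lambda^{n/2m}\big(\rho+|(\partial X)_\rho|\big)\Big),\qquad\rho=\lambda^{-1/4m}.$$
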